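# A direct proof of the Sato–Suzuki theorem on Kelvin-invariant solutions of a repulsive critical system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sato and Suzuki used a profile decomposition to find least-energy Kelvin-invariant positive solutions of a repulsive cubic system on $\mathbb R^4$. We prove their main theorem by taking the weak limit of an arbitrary nonnegative minimizing sequence. The compactness argument uses only the sharp Sobolev inequality, Rellich's theorem and Fatou's lemma. The same proof covers radial solutions, and we also obtain their convergence theorem with a rate. Their second existence criterion is false as printed. We give a counterexample and prove a corrected version.

## 1. Introduction

Throughout, $0<\mu_1\le\mu_2$, $t=\mu_1/\mu_2$, and $\beta\in C(\mathbb R^4)$ satisfies
$$\beta\ge0,\qquad \beta(-x/|x|^2)=\beta(x)\quad(x\ne0).$$
In particular, $\beta$ is bounded. Consider the system
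$$-\Delta f_1=\mu_1f_1^3-\beta f_1f_2^2,\qquad -\Delta f_2=\mu_2f_2^3-\beta f_1^2f_2,\qquad f_1,f_2\in\mathcal D^{1,2}(\mathbb R^4),\tag{P}$$
with energy
$$I(f)=\sum_{i=1}^2\int_{\mathbb R^4}\Big(\frac12|\nabla f_i|^2-\frac{\mu_i}4f_i^4\Big)dx+\frac12\int_{\mathbb R^4}\beta f_1^2f_2^2\,dx .$$
Let $(Kg)(x)=|x|^{-2}g(-x/|x|^2)$, and put
$$c_K=\inf\{I(f): Kf_i=f_i\neq0\ (i=1,2),\ \ I'(f)(f_1,0)=I'(f)(0,f_2)=0\}.$$
When $\beta$ is radial, $c_{K,\rm rad}$ denotes the same infimum over radial pairs. We write $U(x)=2^{3/2}/(1+|x|^2)$, so that $-\Delta U=U^3$ and $KU=U$.

### Previous results

For constant $\beta$, Clapp and Pistoia [7] found positive solutions invariant under conformal groups whose orbits all have positive dimension; see also [9]. Chen, Medina and Pistoia [6] constructed nonradial solutions for small constant $\beta$.

For variable $\beta$ and the single symmetry $K$, the known results are those of Sato and Suzuki [12]. Their main theorem, Theorem 1.1, says that $c_K$ is attained by a positive solution of (P) if
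$$\int_{\mathbb R^4}\frac{\beta\,dx}{(1+|x|^2)^4}<\frac{\pi^2\mu_1}{6(1+\sqrt{2+2t})}.\tag{a}$$
Their Theorem 1.2 asserts the same conclusion under the condition
$$\int_{\mathbb R^4}\frac{\beta\,dx}{|x|^4}<\pi^2\mu_2.\tag{$*$}$$
Their Theorem 1.4 is the radial version of both statements. Their Theorem 1.6 says that positive minimizers converge to $(\mu_1^{-1/2}U,\mu_2^{-1/2}U)$ as $\|\beta\|_\infty\to0$.

The proof in [12] constructs a Palais–Smale sequence by Ekeland's principle. It then applies the symmetric profile decomposition of [13], identifies a limit system for each profile, and splits the energy among the profiles.

The shortest related argument that we know is the compactness criterion of Clapp, Pistoia and Tavares [8, §2], stated for constant couplings on closed manifolds. It avoids profiles, but it uses Ekeland's principle, a Palais–Smale correspondence for a reduced functional, and Aubin's almost sharp Sobolev inequality on manifolds.

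### What is new

Our main contribution is a short proof of the following theorem that uses none of this machinery.

**Theorem A.** *Assume either* (a) *or*
$$\int_{\mathbb R^4}\frac{\beta\,dx}{|x|^4}\le\frac87\,\pi^2\mu_1.\tag{b}$$
*Then $c_K$ is attained by a Kelvin-invariant positive solution of* (P). *If $\beta$ is radial, then $c_{K,\rm rad}$ is attained by a radial Kelvin-invariant positive solution.*

Case (a) is exactly [12, Theorem 1.1] together with its radial version. Sections 2 and 3 contain the whole proof. The idea is that the energy bound confines each component to a ball on which its Nehari functional is weakly lower semicontinuous.

The next result implies [12, Theorem 1.6], since (a) holds when $\|\beta\|_\infty$ is small.

**Theorem B.** *There is an absolute constant $C$ such that, under* (a), *every nonnegative minimizer $f$ for $c_K$ or $c_{K,\rm rad}$ satisfies*
$$\sum_{i=1}^2\big\|\nabla(f_i-\mu_i^{-1/2}U)\big\|_2^2\le\frac{C}{\mu_1\mu_2}\int_{\mathbb R^4}\frac{\beta\,dx}{(1+|x|^2)^4}.$$

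We do not prove [12, Theorem 1.2] as printed, because it is false. At the end of the proof of [12, Proposition 3.2], the number $(\mu_1+2\mu_2)/(\mu_1\mu_2)=2/\mu_1+1/\mu_2$ is replaced by $1/\mu_1+2/\mu_2$. Exchanging the components of the test pair repairs the computation, but it changes $\mu_2$ to $\mu_1$ in $(*)$.

Condition (b) is weaker than this repaired condition, and it covers $(*)$ itself when $t\ge7/8$. Its proof uses one quadratic polynomial in place of a two-bubble expansion. For small $t$, a correction is necessary.

**Theorem C.** *There is an absolute constant $\eta>0$ with the following property. If $t\le\eta$ and $\beta\ge\mu_1/\eta$ on $\{1/2\le|x|\le2\}$, then $c_K$ is not attained. If $\beta$ is also radial, then $c_{K,\rm rad}$ is not attained either.*

For example, take $t<\eta/7$ and
$$\beta(x)=\frac{7\mu_1}{\eta}\,\frac{|x|^2}{(1+|x|^2)^2}.$$
The last fraction is at least $4/25$ on the annulus, so Theorem C applies. Yet $\int\beta|x|^{-4}dx=7\pi^2\mu_1/\eta<\pi^2\mu_2$. Thus $(*)$ does not imply attainment, and (b) is optimal up to an absolute factor as $t\to0$. We do not decide whether $(*)$ guarantees a positive solution that is not a minimizer.

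### Classical tools and credits

Besides Rellich's theorem, we use two classical results.

1. **The sharp Sobolev inequality** of Aubin and Talenti [11, Theorem 8.3]. For $g\in\mathcal D^{1,2}(\mathbb R^4)$ we have $S\|g\|_4^2\le\|\nabla g\|_2^2$, where $S^2=\int U^4dx=32\pi^2/3$. Equality holds exactly for multiples of translates and dilates of $U$. The equality cases are not needed for Theorem A.

2. **Regularity and positivity** [15, Appendix B]. By the Brezis–Kato lemma, a weak solution $g\in H^1_{\rm loc}(\mathbb R^4)$ of $-\Delta g=Vg$ with $V\in L^2_{\rm loc}$ lies in $L^p_{\rm loc}$ for every $p<\infty$. Interior $W^{2,p}$ estimates then show that weak solutions of (P) are $C^1$. By the strong maximum principle, a nonzero nonnegative component is positive.

The individual devices in our proof are also known. The gain in the Sobolev constant in Lemma 1 and the localization behind it go back to Aubin [1]; see also Hebey and Vaugon [10]. A sharp inequality for even functions was recently obtained by Wei, Yan and Ye [16], but we do not need it.

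Lemma 2 follows the Brezis–Lieb splitting method [3, 4]. Nehari inequalities and the matrix $M$ below appear in Soave and Tavares [14], and reduced functionals like $J$ appear in [9, 12]. The test pair for case (a) is the one in [12]. Lemma 4 is a simple case of Bianchi–Egnell stability [2]. All four lemmas are proved here.

## 2. The problem on the sphere

Use the stereographic coordinates
$$\xi(x)=\Big(\frac{2x}{1+|x|^2},\frac{1-|x|^2}{1+|x|^2}\Big)\in\mathbb S^4,\qquad\text{so that}\quad \xi(-x/|x|^2)=-\xi(x).$$
Integrals and norms of functions on $\mathbb S^4$ refer to the uniform probability measure
$$d\sigma=S^{-2}U^4dx=\frac6{\pi^2}\frac{dx}{(1+|x|^2)^4}.$$
Put
$$Q(v)=\int\Big(\frac12|\nabla v|^2+v^2\Big).$$
The standard isomorphism $v\mapsto g=U\cdot(v\circ\xi)$ from $H^1(\mathbb S^4)$ onto $\mathcal D^{1,2}(\mathbb R^4)$ satisfies
$$\int_{\mathbb R^4}|\nabla g|^2dx=S^2Q(v),\qquad \int_{\mathbb R^4}g^4dx=S^2\int v^4 .$$
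The first identity follows by integration by parts, since $-\Delta U=U^3$ and the round metric is $\frac12U^2|dx|^2$. Under this isomorphism $K$ becomes $v(\xi)\mapsto v(-\xi)$. We regard $\beta$ as an even function on $\mathbb S^4$.

Sobolev's inequality now reads $\|v\|_4^2\le Q(v)$. Consequently,
$$0<Q(v)\le\mu\int v^4\quad\Longrightarrow\quad Q(v)\ge1/\mu.\tag{1}$$

Let $\Gamma=\{\pm\mathrm{Id}\}$, or $\Gamma=O(4)\times O(1)$ in the radial case. Let $H\subset H^1(\mathbb S^4)$ be the subspace of $\Gamma$-invariant functions. In both cases its elements are even. For $u=(u_1,u_2)\in H\times H$ define
$$B(u)=\int\beta u_1^2u_2^2,\qquad a(u)=\begin{pmatrix}Q(u_1)\\Q(u_2)\end{pmatrix},\qquad M(u)=\begin{pmatrix}\mu_1\int u_1^4&-B(u)\\-B(u)&\mu_2\int u_2^4\end{pmatrix}.$$
With $\mathbf 1=(1,1)^T$, put $E=\mathbf 1\cdot a$ and $G=a-M\mathbf 1$. That is,
$$E(u)=Q(u_1)+Q(u_2),\qquad G_i(u)=Q(u_i)-\mu_i\int u_i^4+B(u).$$
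In these variables,
$$I=\frac{S^2}4\big(2\,\mathbf 1\cdot a-\mathbf 1\cdot M\mathbf 1\big).\tag{2}$$
Hence $c_K$, or $c_{K,\rm rad}$ in the radial case, equals $S^2c/4$, where
$$c=\inf_{\mathcal N}E,\qquad \mathcal N=\{u\in H\times H: u_1,u_2\ne0,\ G(u)=0\}.$$

## 3. Proof of Theorem A

**Lemma 1.** *Let $\Phi:\mathbb S^4\to\mathbb S^4$ be smooth and odd. Every even $v\in H^1(\mathbb S^4)$ satisfies*
$$\sqrt2\,\|v\|_4^2\le Q(v)+\frac12\int|\nabla\Phi|^2v^2.$$
*In particular, $\Phi(\xi)=\xi$ gives $\sqrt2\,\|v\|_4^2\le Q(v)+2\int v^2$.*

*Proof.* If $h$ is odd, its positive and negative parts are antipodal copies of each other. So
$$\sqrt2\,\|h\|_4^2=2\|h^+\|_4^2\le2Q(h^+)=Q(h).$$
Apply this to the five odd functions $\Phi_jv$. Since $\sum_j\Phi_j^2=1$ and $\sum_j\Phi_j\nabla\Phi_j=0$,
$$\sqrt2\,\|v^2\|_2\le\sqrt2\sum_j\|\Phi_j^2v^2\|_2\le\sum_jQ(\Phi_jv)=Q(v)+\frac12\int|\nabla\Phi|^2v^2.\qquad\square$$

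**Lemma 2.** *Let $\mu>0$ and $F(v)=Q(v)-\mu\int v^4$. Suppose that $v_k\rightharpoonup v$ in $H$ and $\limsup Q(v_k)<2/\mu$. Then $F(v)\le\liminf F(v_k)$. If also $v_k\ne0$ and $F(v_k)\le0$ for all $k$, then $v\ne0$.*

*Proof.* Put $r_k=v_k-v$. For $j=1,2,3$, the sequence $r_k^j$ is bounded in $L^{4/j}$, and it tends to $0$ in $L^1$ by Rellich's theorem. So it tends weakly to $0$ in $L^{4/j}$, and the mixed terms in $\int(v+r_k)^4$ tend to $0$. Also $Q(v_k)=Q(v)+Q(r_k)+o(1)$. Hence
$$F(v_k)=F(v)+F(r_k)+o(1),$$
and there is $\theta<1$ with $\mu Q(r_k)\le2\theta$ for large $k$. By Lemma 1 and $\int r_k^2\to0$,
$$\mu\int r_k^4\le\frac\mu2Q(r_k)^2+o(1)\le\theta\,Q(r_k)+o(1).$$
Therefore
$$F(v_k)\ge F(v)+(1-\theta)Q(r_k)+o(1),$$
which proves the first claim. Under the additional hypotheses, $v=0$ would give $Q(v_k)=Q(r_k)\to0$, contrary to (1). $\square$

On the open set $X=\{u\in H\times H:\det M(u)>0\}$ define the smooth function
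$$J=a\cdot M^{-1}a.$$

**Lemma 3.** (i) *$J\ge c$ on $X$.*

(ii) *Suppose that $u\in H\times H$ has nonzero nonnegative components, that $G_1(u),G_2(u)\le0$, and that $E(u)\le c$. Then $u$ minimizes $E$ on $\mathcal N$ and gives a positive solution of* (P).

*Proof.* For $u\in X$, both entries of $\tau=M^{-1}a$ are positive, because $B\ge0$. The pair $\tilde u=(\sqrt{\tau_1}\,u_1,\sqrt{\tau_2}\,u_2)$ satisfies $G_i(\tilde u)=\tau_i(a-M\tau)_i=0$. So $\tilde u\in\mathcal N$ and $c\le E(\tilde u)=\tau\cdot a=J(u)$. This proves (i).

In (ii) we have $\mu_i\int u_i^4>B(u)\ge0$ for both $i$, so $u\in X$. Then
$$c\le J(u)=E(u)+\tau\cdot G(u)\le E(u)\le c.$$
This forces $G(u)=0$ and $E(u)=c$. Moreover, $\tau=\mathbf 1$ and $u$ minimizes $J$ on the open set $X$. By (2), at $u$ we have
$$0=dJ=2\,\tau\cdot da-\tau\cdot(dM)\tau=4S^{-2}\,dI\qquad\text{on }H\times H.$$
Since $I$ and $u$ are $\Gamma$-invariant, $dI(u)$ takes the same value on any test pair as on its $\Gamma$-average. So $dI(u)$ vanishes on all test pairs, and $u$ gives a weak solution of (P). It is positive by the regularity and maximum principle recalled in Section 1. $\square$

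**Step 1: the energy bound.** We claim that
$$c<\frac1{\mu_1}+\frac2{\mu_2}.\tag{3}$$
For $\varphi\in H$ put
$$q=Q(\varphi),\qquad m=\int\varphi^4,\qquad z=\frac1{\mu_1}\int\beta\varphi^2.$$
If $m>tz^2$, then $(1,\varphi)\in X$, and inverting $M$ gives
$$c\le J(1,\varphi)=\frac{\mu_2m+2\mu_1zq+\mu_1q^2}{\mu_1\mu_2(m-tz^2)}=\frac1{\mu_1}+\frac1{\mu_2}\,\frac{(q+z)^2}{m-tz^2}.\tag{4}$$
It therefore suffices to find $\varphi$ with
$$(q+z)^2+2tz^2<2m.\tag{5}$$

*Case* (a). Take $\varphi=1$, so that $q=m=1$. Then (5) says that $z<1/(1+\sqrt{2+2t})$, which is exactly (a).

*Case* (b). Take $\varphi=1+s^2$, where $s=\xi_5$. We have $|\nabla s|^2=1-s^2$, and $s$ has density $\frac34(1-s^2)$ on $[-1,1]$. Thus $\int s^{2j}=3/((2j+1)(2j+3))$, and
$$q=\int(1+4s^2-s^4)=\frac{12}7,\qquad m=1+\frac45+\frac{18}{35}+\frac4{21}+\frac1{33}>\frac52.$$
Since $\varphi\le(1-s^2)^{-1}=(1+|x|^2)^2/(4|x|^2)$, condition (b) gives
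$$z\le\frac{3}{8\pi^2\mu_1}\int_{\mathbb R^4}\frac{\beta\,dx}{|x|^4}\le\frac37.$$
The left side of (5) is then at most $(15/7)^2+2(3/7)^2=243/49<5<2m$.

**Step 2: minimization.** Take any sequence $u^k\in\mathcal N$ with $E(u^k)\to c$. Replace its components by their absolute values, and pass to a subsequence converging weakly and almost everywhere to a pair $u$. Then $u_1,u_2\ge0$ and $E(u)\le c$.

By (1), $Q(u_i^k)\ge1/\mu_i$. Together with (3) and $\mu_1\le\mu_2$, this gives
$$\limsup Q(u_1^k)\le c-\frac1{\mu_2}<\frac2{\mu_1},\qquad \limsup Q(u_2^k)\le c-\frac1{\mu_1}<\frac2{\mu_2}.$$
Also $Q(u_i^k)-\mu_i\int(u_i^k)^4=-B(u^k)\le0$. Apply Lemma 2 to each component and Fatou's lemma to $B$. We obtain
$$u_i\ne0,\qquad G_i(u)\le\liminf G_i(u^k)=0\qquad(i=1,2).$$
Lemma 3(ii) completes the proof of Theorem A. $\blacksquare$

## 4. Proof of Theorem B

**Lemma 4.** *There is an absolute constant $C_0$ such that every even $v\ge0$ in $H^1(\mathbb S^4)$ with $0<Q(v)\le\int v^4$ satisfies*
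$$Q(v-1)\le C_0\,(Q(v)-1).$$

*Proof.* By (1), $Q(v)\ge1$ for every such $v$. If the lemma fails, there are such functions $v_k=1+h_k$ with
$$\varepsilon_k:=Q(h_k)>k\,(Q(v_k)-1)\ge0.\tag{6}$$
Since $\varepsilon_k=Q(v_k)-2\int v_k+1\le Q(v_k)+1$, it follows that $Q(v_k)\to1$.

Pass to a subsequence with weak limit $v\ge0$. Lemma 2 gives $0<Q(v)\le\int v^4$, and so $1\le Q(v)\le\lim Q(v_k)=1$. Hence the convergence is strong, and $Q(v)=\int v^4=1$. Thus $v$ is a Sobolev extremal.

On the sphere, the nonnegative nonzero extremals are reciprocals of positive affine functions of $\xi$. Indeed, $(\lambda^2+|x-x_0|^2)/(1+|x|^2)$ is affine in $\xi$. Since $v$ is even, it is constant. So $v=1$ and $\varepsilon_k\to0$.

By (6), $2\int h_k+\varepsilon_k=Q(v_k)-1=o(\varepsilon_k)$. Hence $\int h_k=-\varepsilon_k/2+o(\varepsilon_k)$.

The eigenvalues of $-\Delta$ on $\mathbb S^4$ are $\ell(\ell+3)$, and even functions involve only even $\ell$ [5, Chapter II]. The first nonzero even eigenvalue is therefore $10$, which gives
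$$6\int h_k^2\le Q(h_k)+5\Big(\int h_k\Big)^2=\varepsilon_k+o(\varepsilon_k).$$
Using $\|h_k\|_4^2\le\varepsilon_k$, we conclude that
$$1\le\int v_k^4=1+4\int h_k+6\int h_k^2+O(\varepsilon_k^{3/2})\le1-\varepsilon_k+o(\varepsilon_k).$$
This is impossible, since $\varepsilon_k>0$. $\square$

Now let $u$ be a nonnegative minimizer. Under (a), the number $z=\mu_1^{-1}\int\beta$ is less than $1/2$. Apply Lemma 4 to each $\sqrt{\mu_i}\,u_i$, and then use (4) with $\varphi=1$:
$$\sum_iQ(u_i-\mu_i^{-1/2})\le C_0\Big(c-\frac1{\mu_1}-\frac1{\mu_2}\Big)\le\frac{C_0}{\mu_2}\Big(\frac{(1+z)^2}{1-z^2}-1\Big)\le\frac{4C_0}{\mu_1\mu_2}\int\beta .$$
Transferring this inequality to $\mathbb R^4$ proves Theorem B. $\blacksquare$

## 5. Proof of Theorem C

**Step 1: an upper bound valid for every $\beta$.** Let $g\in C_c^\infty(\mathbb R^4)$ be radial and nonzero, and put $g_\lambda=\lambda^{-1}g(\cdot/\lambda)$. Let $\varphi_\lambda\in H$ correspond to $g_\lambda+Kg_\lambda$. For small $\lambda$ the two summands have disjoint supports. So, in the notation of (4),
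$$q=2S^{-2}\|\nabla g\|_2^2,\qquad m=2S^{-2}\|g\|_4^4.$$
As $\lambda\to0$, the measure of $\operatorname{supp}\varphi_\lambda$ tends to $0$, so $z\to0$ by Hölder's inequality. In (4), let first $\lambda\to0$ and then $g\to U$ in $\mathcal D^{1,2}$. This gives
$$c\le\frac1{\mu_1}+\frac2{\mu_2}.\tag{7}$$

**Step 2: a Sobolev inequality with remainder on a band.** The annulus $1/2\le|x|\le2$ corresponds to the band $Z=\{|\xi_5|\le3/5\}$. Fix a smooth even function $\chi$ supported in $(-3/5,3/5)$ with $\chi(0)=1$. Write $\xi=(\xi',\xi_5)$ and set
$$\Phi(\xi)=\frac{(\chi(\xi_5)\xi',\,\xi_5)}{|(\chi(\xi_5)\xi',\,\xi_5)|}.$$
This map is smooth, odd, and locally constant outside $Z$. By Lemma 1, there is an absolute constant $A>0$ such that
$$\sqrt2\,\|w\|_4^2\le Q(w)+A\int_Zw^2\qquad(w\in H).\tag{8}$$
Define $\eta$ by $A(2+4C_0)\eta=1/8$.

**Step 3: there is no minimizer.** Assume the hypotheses of Theorem C, and suppose that $u\in\mathcal N$ has $E(u)=c$. Taking absolute values and using Lemma 3(ii), we may assume that $u$ is positive. Then $B(u)>0$. Put
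$$v=\sqrt{\mu_1}\,u_1,\qquad w=\sqrt{\mu_2}\,u_2,\qquad p=Q(w),\qquad b=\mu_2B(u)>0.$$
By (1), we have $Q(v)\ge1$ and $p\ge1$. By (7), $Q(v)+tp=\mu_1c\le1+2t$. Hence $p\le2$, and Lemma 4 gives
$$Q(v-1)\le C_0\,t\,(2-p)\le C_0\,\eta\,(2-p).$$
The equation $G_2(u)=0$ says that $\int w^4=p+b$, so $p+b\le p^2\le4$. Thus $\delta:=b+2-p$ lies in $(0,4]$.

We have $\int\beta v^2w^2=\mu_1b$ and $\beta\ge\mu_1/\eta$ on $Z$, so $\int_Zv^2w^2\le\eta b$. From $1\le2v^2+2(v-1)^2$ and the Hölder and Sobolev inequalities,
$$\int_Zw^2\le2\eta b+2\,Q(v-1)\,Q(w)\le2\eta b+4C_0\eta(2-p)\le\frac{\delta}{8A}.$$
Insert this in (8) and square:
$$2(p+b)\le\Big(p+\frac\delta8\Big)^2=p^2+\delta\Big(\frac p4+\frac\delta{64}\Big)<p^2+\delta.$$
On the other hand, $1\le p\le2$ gives
$$2(p+b)-p^2=2b+p(2-p)\ge\delta.$$
This contradiction proves Theorem C. $\blacksquare$

## References

1. T. Aubin, Meilleures constantes dans le théorème d'inclusion de Sobolev et un théorème de Fredholm non linéaire pour la transformation conforme de la courbure scalaire, *J. Funct. Anal.* 32 (1979), 148–174.
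2. G. Bianchi and H. Egnell, A note on the Sobolev inequality, *J. Funct. Anal.* 100 (1991), 18–24.
3. H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, *Proc. Amer. Math. Soc.* 88 (1983), 486–490.
4. H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, *Comm. Pure Appl. Math.* 36 (1983), 437–477.
5. I. Chavel, *Eigenvalues in Riemannian Geometry*, Academic Press, 1984.
6. H. Chen, M. Medina and A. Pistoia, Segregated solutions for a critical elliptic system with a small interspecies repulsive force, *J. Funct. Anal.* 284 (2023).
7. M. Clapp and A. Pistoia, Existence and phase separation of entire solutions to a pure critical competitive elliptic system, arXiv:1708.09701.
8. M. Clapp, A. Pistoia and H. Tavares, Yamabe systems, optimal partitions, and nodal solutions to the Yamabe equation, arXiv:2106.00579.
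9. M. Clapp and A. Szulkin, A simple variational approach to weakly coupled competitive elliptic systems, arXiv:1901.10865.
10. E. Hebey and M. Vaugon, Sobolev spaces in the presence of symmetries, *J. Math. Pures Appl.* 76 (1997), 859–881.
11. E. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
12. Y. Sato and R. Suzuki, Kelvin-invariant positive solutions for critical elliptic systems with repulsive interaction, arXiv:2611.34003.
13. Y. Sato and R. Suzuki, Existence of Kelvin-invariant positive solutions for critical elliptic equations with variable coefficients via profile decomposition, arXiv:2607.05885.
14. N. Soave and H. Tavares, New existence and symmetry results for least energy positive solutions of Schrödinger systems with mixed competition and cooperation terms, arXiv:1412.4336.
15. M. Struwe, *Variational Methods*, 4th ed., Springer, 2008.
16. J. Wei, Z. Yan and Z. Ye, On Dolbeault's conjecture, arXiv:2610.14359.
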